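\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\DX}{\widehat{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The volume gap for even Einstein metrics]{The renormalized volume gap for even Poincar\'e-Einstein metrics in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a non-hyperbolic even Poincar\'e-Einstein four-manifold with conformal infinity of positive Yamabe type has renormalized volume $V<\frac13\pi^2\chi$. This halves the bound of Gursky, McKeown and Tyrrell. The inequality also holds for orbifolds, and in that class the constant is optimal. The proof combines an obstacle problem on the double with a divergence identity modeled on the Eguchi-Hanson metric.
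\end{abstract}

\maketitle

\section{Introduction}

Let $\overline X$ be a compact connected four-manifold with interior $X$ and boundary $M\neq\emptyset$. A metric $g_+$ on $X$ is \emph{Poincar\'e-Einstein} if $Ric(g_+)=-3g_+$ and, for a defining function $r$ of $M$, the metric $r^2g_+$ extends to $\overline X$. The conformal class $[\hat g]$ induced on $M$ is the \emph{conformal infinity}. We take $[\hat g]$ to be smooth and the extension to be $C^2$. By \cite{CDLS}, each representative $\hat g$ then gives a normal form near $M$,
\begin{equation}\label{FG}
g_+=r^{-2}(dr^2+g_r),\qquad g_r=\hat g+g^{(2)}r^2+g^{(3)}r^3+\cdots,
\end{equation}
with $g_r$ smooth up to $r=0$. The \emph{renormalized volume} $V$ is the constant term in the expansion of the volume of $\{r>\epsilon\}$. Anderson \cite{An} proved that
\begin{equation}\label{AV}
8\pi^2\chi(X)=6V+\int_X|W_{g_+}|^2\,dv_{g_+},
\end{equation}
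where $|W|^2=\frac14W_{ijkl}W^{ijkl}$. Hyperbolic space has $V=V_0:=\frac43\pi^2$.

\subsection{Even metrics}
One calls $g_+$ \emph{even} if $g^{(3)}=0$. All odd coefficients in \eqref{FG} then vanish, for every choice of $\hat g$ \cite{Gr}. Even metrics are critical points of $V$ \cite{An}.

Gursky, McKeown and Tyrrell \cite[Theorem 1.7]{GMT} found a gap for these critical points. If $g_+$ is even and not hyperbolic, and the Yamabe invariant $Y(M,[\hat g])$ is positive, then
\begin{equation}\label{old}
V\le\tfrac23\pi^2\chi(X).
\end{equation}
Without evenness, Chang, Qing and Yang \cite{CQY} had obtained \eqref{old} for all $X$ other than the ball. We replace the constant by half its value.

\begin{theorem}\label{Main}
Let $(X^4,g_+)$ be an even Poincar\'e-Einstein manifold with $Y(M,[\hat g])>0$. Then either $g_+$ is hyperbolic, or
\begin{equation}\label{new}
V<\tfrac13\pi^2\chi(X).
\end{equation}
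Equivalently, in the second case $\int_X|W_{g_+}|^2\,dv_{g_+}>6\pi^2\chi(X)$.
\end{theorem}

On the ball, where \eqref{old} reads $V\le\frac12V_0$, this gives the following.

\begin{corollary}\label{Ball}
An even Poincar\'e-Einstein metric on $B^4$ with $Y(S^3,[\hat g])>0$ and $V\ge\frac14V_0$ is hyperbolic.
\end{corollary}

\subsection{Optimality}
The definitions above make sense when $\overline X$ is an orbifold whose singular set does not meet $M$. Formula \eqref{AV} remains true if $\chi$ denotes the orbifold Euler characteristic. In this class \eqref{new} is best possible.

\begin{theorem}\label{Sharp}
Theorem \ref{Main} holds for orbifolds. Moreover, there are non-hyperbolic even Poincar\'e-Einstein orbifolds $X_j$, $j\ge1$, with conformal infinities of positive Yamabe type, such that
\[
V(X_j)>0,\qquad \lim_{j\to\infty}\frac{V(X_j)}{\chi(X_j)}=\frac{\pi^2}{3}.
\]
The first of them, $X_1$, is a manifold.
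\end{theorem}

Question 1.8 of \cite{GMT} asks whether every even Poincar\'e-Einstein metric on $B^4$ with $Y>0$ is hyperbolic. We answer it only in the range of Corollary \ref{Ball}. The manifold $X_1$ shows that the answer is negative for other topologies, even when $V>0$. Theorem \ref{Sharp} shows that a smaller constant in \eqref{new} would require an argument that fails for orbifolds. We do not know the best constant for manifolds.

Two other results of \cite{GMT} are not affected by our argument. One is their gap theorem for self-dual metrics. The other is a second bound for $V$, which involves the size of $Y(M,[\hat g])$. See \cite{CYZ,Wu} for recent work on estimates of that kind.

\subsection{The method}
An even metric doubles to a smooth closed conformal manifold, as in Gover \cite[\S5.2]{Go}. On the double we use the weighted Weyl tensor $Z$ of \cite{GMT} and its Weitzenb\"ock formula. The use of this formula for gap theorems goes back to Gursky \cite{Gu} and Gursky-LeBrun \cite{GL}. Those arguments discard the trace-free Ricci term in the Chern-Gauss-Bonnet formula. Doing so on the double gives $V\le\frac49\pi^2\chi(X)$, and our task is to recover what is discarded.

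Derdzi\'nski \cite{De}, and more recently LeBrun \cite{LeB}, work in a conformal metric in which $Z$ has constant size. The scalar curvature of such a metric can be very negative, so we replace it by the solution of an obstacle problem. We then add a divergence to the Chern-Gauss-Bonnet integrand and prove a pointwise inequality. The divergence combines an identity of Obata's type \cite{Ob}, a form of the Bach equation, and the Weitzenb\"ock formula. Its coefficients are chosen so that nothing is lost on the Eguchi-Hanson metric.

\subsection{Organization of the paper}
Section \ref{Double} describes the double and the identities that hold on it. The obstacle problem is solved in Section \ref{Obstacle}. In Section \ref{Proof} we prove Theorem \ref{Main}, assuming two algebraic inequalities. These are established in Sections \ref{Elementary} and \ref{Two}. Section \ref{Examples} contains the proof of Theorem \ref{Sharp}.

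\section{Identities on the double}\label{Double}

From now on $g_+$ satisfies the hypotheses of Theorem \ref{Main} and is not hyperbolic. Both sides of \eqref{new} are multiplicative under finite covers, so we may assume that $X$ is oriented.

Let $\DX$ be the double of $\overline X$. By evenness, $dr^2+g_{|r|}$ is smooth across $M$, so $\DX$ carries a smooth conformal class. For each metric $g$ in this class there is a smooth function $\sigma$, positive on one copy of $X$ and negative on the other, with $g_+=\sigma^{-2}g$ on both. It vanishes simply on $M$. The two copies have opposite orientations, and hence
\begin{equation}\label{Wsum}
\int_{\DX}|W_g^+|^2\,dv_g=\int_X|W_{g_+}|^2\,dv_{g_+}>0.
\end{equation}

Write $J=R_g/6$, let $E$ be the trace-free Ricci tensor, and let $G=E-\frac32Jg$ be the Einstein tensor. The Chern-Gauss-Bonnet formula on $\DX$, together with \eqref{AV}, gives
\begin{equation}\label{CGB}
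\int_{\DX}\left(\tfrac32J^2-\tfrac12|E|^2\right)dv_g=12V.
\end{equation}

Since $Y(M,[\hat g])>0$, the metric $g_+$ has a compactification with positive scalar curvature and totally geodesic boundary (Qing \cite{Qi}, building on Lee \cite{Lee}). So the conformal Laplacian on $\overline X$ has positive first Neumann eigenvalue. The first eigenfunction on $\DX$ is invariant under reflection. Therefore the conformal class of $\DX$ contains a smooth metric $g_0$ with $J_0>0$.

The Weyl tensor of $g$ vanishes along $M$, so the $4$-tensor
\[
Z=\sigma^{-1}W_g^+=\sigma W^+_{g_+}
\]
is smooth on $\DX$. By \cite[Lemma 3.2 and Theorem 3.1]{GMT}, which rest on \cite{De,GL}, it is divergence-free and satisfies
\[
\tfrac12\Delta|Z|^2=|\nabla Z|^2-6\sigma\tr Z^3+3J|Z|^2,\qquad |\nabla Z|^2\ge\tfrac53|\nabla|Z||^2 .
\]
Here $Z$ is viewed as an endomorphism of $\Lambda^2_+$, and the inequality holds where $Z\ne0$. Put
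\[
z=\zeta^2=\tfrac23|Z|^2,\qquad \zeta\ge0.
\]
Since $|\tr Z^3|\le|Z|^3/\sqrt6$, on $\{z>0\}$ we have
\begin{equation}\label{WF}
\Delta z\ge\tfrac{10}{3}|\nabla\zeta|^2+6z\,(J-|\sigma|\zeta).
\end{equation}
If $g=f^2g_0$, then $\sigma=f\sigma_0$, $z=f^{-6}z_0$ and $J=f^{-3}L_0f$, where $L_0=-\Delta_0+J_0$.

Define $h$ by $\Delta\sigma=2h-J\sigma$, and set $Z(E)_{ij}=Z_{ikjl}E^{kl}$. Our sign convention gives the round sphere $R_{ijij}>0$ for $i\neq j$.

\begin{lemma}\label{Identities}
On $\DX$ we have
\begin{gather}
|\nabla\sigma|^2=1+\sigma h,\qquad \nabla h=-(E+\tfrac12Jg)\nabla\sigma,\label{grad}\\
\dv(G\nabla\sigma)=-\tfrac12\sigma|E|^2-\tfrac32J(2h-J\sigma),\label{divG}\\
\dv(Z(E)\nabla\sigma)=-\tfrac12\sigma\langle Z(E),E\rangle+\tfrac32z|\nabla\sigma|^2.\label{divZ}
\end{gather}
\end{lemma}

\begin{proof}
By continuity it suffices to work off $M$. Let $P=\frac12E+\frac14Jg$ be the Schouten tensor. The Einstein equation for $\sigma^{-2}g$ is equivalent to the first equation in \eqref{grad} together with
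\begin{equation}\label{Hess}
\nabla^2\sigma+\sigma P=\tfrac12hg.
\end{equation}
Differentiating the former and using \eqref{Hess} gives the formula for $\nabla h$. Since $\dv G=0$, \eqref{Hess} also gives \eqref{divG}.

Differentiating \eqref{Hess} and commuting derivatives, we find
\[
\sigma(\nabla_iP_{kl}-\nabla_kP_{il})=W_{ikml}\nabla^m\sigma .
\]
The tensor $Z$ is trace-free, divergence-free and self-dual, so
\[
\nabla^i(Z_{ikjl}E^{kl})=Z_{ikjl}(\nabla^iP^{kl}-\nabla^kP^{il})=Z_{ikjl}Z^{ikml}\nabla_m\sigma=|Z|^2\nabla_j\sigma .
\]
With \eqref{Hess} this proves \eqref{divZ}.
\end{proof}

\section{An obstacle problem}\label{Obstacle}

\begin{proposition}\label{Gauge}
There is a positive function $f$, belonging to $W^{2,p}(\DX)$ for all $p<\infty$, such that the metric $g=f^2g_0$ satisfies
\[
z\le1,\qquad 0\le J\le|\sigma|\ \text{ a.e.},\qquad J=0\ \text{ a.e. on }\{z<1\}.
\]
Moreover, $\{J>0\}$ has positive measure.
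\end{proposition}

\begin{proof}
For an integer $l\ge1$ consider the equation $J=|\sigma|z^l$, that is,
\[
L_0f=|\sigma_0|z_0^l\,f^{4-6l}.
\]
Large constants are supersolutions. The function $L_0^{-1}(|\sigma_0|z_0^l)$ is positive because $z_0\not\equiv0$, and its small multiples are subsolutions. Hence there is a positive solution $f_l\in C^{2,\alpha}$.

In the metric $f_l^2g_0$, inequality \eqref{WF} shows that $\Delta z\ge0$ on $\{z>1\}$, with strict inequality off $M$. The strong maximum principle gives $z\le1$. Consequently
\[
f_l\ge z_0^{1/6},\qquad 0\le L_0f_l=|\sigma_0|z_0^{2/3}z^{\,l-2/3}\le|\sigma_0|z_0^{2/3}.
\]
A subsequence therefore converges to some $f$, in $C^1$ and weakly in every $W^{2,p}$. Since $f\ge z_0^{1/6}$ and $L_0f\ge0$, the function $f$ is positive. The relation $J=|\sigma|z^l$ gives the stated properties in the limit. Finally, $\int J\,dv_g=\int fL_0f\,dv_{g_0}>0$.
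\end{proof}

We fix this metric $g$. The formula
\[
fh=h_0+2\langle\nabla\sigma_0,\nabla\log f\rangle_0+\sigma_0|\nabla\log f|^2_0
\]
shows that $h\in W^{1,p}$. Also $\sigma,z\in W^{2,p}$, $\zeta$ is Lipschitz, and $E,J\in L^p$. Approximating $f$ by smooth functions in $W^{2,p}$, we see that \eqref{CGB} still holds, that \eqref{WF} and \eqref{grad} hold almost everywhere, and that \eqref{divG} and \eqref{divZ} hold in the sense of distributions.

\section{The proof of Theorem \ref{Main}}\label{Proof}

Put $Q=2h+\sigma|\sigma|$, and let $s\ge2$ be the positive root of $s^3=|Q|s+8$. Off $M$ define
\begin{equation}\label{vars}
m=\frac{|\sigma|}{s},\qquad t=\frac{Q\sgn\sigma}{s^2},\qquad k=\frac1{s^3},\qquad N=\frac{|\nabla\sigma|^2}{s^3}.
\end{equation}
By the definition of $s$ and by \eqref{grad},
\begin{equation}\label{domain}
m\ge0,\qquad |t|<1,\qquad k=\tfrac18(1-|t|),\qquad N=k+\tfrac12m(t-m^2)\ge0 .
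\end{equation}
These conditions force $m<1$, since otherwise $N\le k-\frac12(1-t)<0$. Let
\begin{gather*}
x=1-m,\qquad \omega=\frac{4(2+m)}{3(1+m)^2},\\
\psi_0=\tfrac89(1-t),\qquad\psi=\psi_0x^2,\qquad b=\tfrac13\omega-\psi,
\end{gather*}
and define the vector field
\begin{equation}\label{Xi}
\Xi=\frac{2\omega}{3s}\,Z(E)\nabla\sigma+(\sgn\sigma)\Big(\frac{\zeta b}{s}\,G\nabla\sigma-z\,m\psi\,\nabla\sigma\Big)+\frac{s}{24}\nabla z .
\end{equation}
At $m=0$ we have $b=\frac89t$. So $(\sgn\sigma)b$ and $(\sgn\sigma)m\psi$ extend across $\sigma=0$ as locally Lipschitz functions of $(\sigma,Q)$. All coefficients in \eqref{Xi} thus lie in $W^{1,p}(\DX)$. It follows that the distributional divergence of $\Xi$ is an integrable function, given by the product rule.

\begin{proposition}\label{Pointwise}
The function
\[
\cI=\tfrac23|W^+|^2-\tfrac32J^2+\tfrac12|E|^2+\dv\Xi
\]
is nonnegative a.e. on $\DX$, and positive a.e. on $\{J>0\}$.
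\end{proposition}

\begin{proof}[The proof of Theorem \ref{Main}]
Integrate $\cI$ over $\DX$. By Propositions \ref{Gauge} and \ref{Pointwise} the integral is positive. By \eqref{Wsum} and \eqref{CGB}, this says that $\int_X|W_{g_+}|^2\,dv_{g_+}>18V$. Then \eqref{AV} gives $8\pi^2\chi(X)>24V$.
\end{proof}

The proof of Proposition \ref{Pointwise} needs some more notation. Set $u=1-m^2$ and
\[
a=1-m\omega=\frac{x(3+m)}{3(1+m)^2},\qquad \gamma=(m\omega)'=\frac{8}{3(1+m)^3},
\]
so that $\omega'=-4a/u$. Set also
\[
a_1=a+m\psi,\qquad L=-N\psi_m=2\psi_0xN,\qquad c=\frac{\sgn t}{1+4k}.
\]
Regarding $\psi$ as a function of $(m,k)$ on each of the ranges $t\ge0$ and $t\le0$, put
\begin{equation}\label{psidot}
\dot\psi=c\,(\psi+m\psi_m+3k\psi_k)=2\psi_0x\beta,\qquad
\beta=\begin{cases}c\,(2-3m),&t\ge0,\\[3pt] |c|\Big(m+\dfrac{16k-1}{2-8k}\,x\Big),&t\le0.\end{cases}
\end{equation}
At $t=0$ either choice of sign is allowed. For vectors $\Theta,B\in\mathbb R^4$ we write
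\[
T=\Theta+B,\qquad q=2a|\Theta|^2+|B|^2,\qquad \cR=N\big(c\gamma\langle\Theta,T\rangle-\dot\psi|T|^2\big).
\]
The subscript $\nu$ denotes the component along a given unit vector $\nu$. The next two lemmas hold for all $(m,t)$ satisfying \eqref{domain} and all $\Theta,B$.

\begin{lemma}\label{Contact}
With $\Lambda=2a_1m+N\omega'+L$,
\[
\cP_1:=(\omega-\psi)k+2a_1|\Theta|^2+|B|^2+\cR+\Lambda\Theta_\nu+LB_\nu>0 .
\]
\end{lemma}

\begin{lemma}\label{Free}
For $0\le\zeta\le1$, let $v=bT-2m\psi\nu-\frac{c}{12}(\zeta T-m\nu)$ and
\begin{align*}
\cP_0:={}&m^2+\omega N+\psi(2k-3N)+mL+q+N\omega'\Theta_\nu+LT_\nu\\
&+N\big\langle\zeta T-m\nu,\ c\gamma\Theta-\dot\psi(T+m\nu)\big\rangle .
\end{align*}
Then $\cP_0\ge\frac14m+\frac95N|v|^2$.
\end{lemma}

We mention the origin of $\omega$. The Eguchi-Hanson metric corresponds to the limit $t=1$, $k=0$. There $\psi=0$, and $\omega$ solves the differential equation $\Lambda=0$. The term $\psi$ is a correction that makes the coefficients of $\Xi$ continuous across $M$.

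\begin{proof}[The proof of Proposition \ref{Pointwise}]
Almost everywhere on $\{z=0\}$ and on $\{z=1\}$ we have $\nabla\zeta=0$ and $\Delta z=0$. In particular $\cI=\frac12|E|^2$ a.e. on $\{z=0\}$. Replacing $\sigma$ by $-\sigma$ changes the signs of $Z$, $h$ and $Q$, and leaves $\Xi$ unchanged. So it suffices to work at points where $\sigma>0$ and $z>0$.

Write
\[
\nabla\sigma=|\nabla\sigma|\nu,\qquad Z=\zeta\hat Z,\qquad E=s\zeta\hat E,\qquad J=sj,
\]
with $\nu$ a unit vector, arbitrary if $\nabla\sigma=0$. By Proposition \ref{Gauge}, either $j=0$, or $\zeta=1$ and $0\le j\le m$. Define
\[
\Theta=\tfrac23\hat Z(\hat E)\nu+\tfrac13\hat E\nu,\qquad B=\tfrac23\big(\hat E-\hat Z(\hat E)\big)\nu,
\]
so that $T=\hat E\nu$.

\begin{claim}\label{Tensor}
$|\hat E|^2\ge4|\Theta|^2+2|B|^2$ and $|\hat E|^2-\langle\hat Z(\hat E),\hat E\rangle\ge3|B|^2$.
\end{claim}

\begin{proof}
The eigenvalues $\lambda_i$ of $\hat Z$ on $\Lambda^2_+$ satisfy $\sum\lambda_i=0$ and $\sum\lambda_i^2=\frac32$, so $\lambda_i\le1$. Trace-free symmetric tensors form $\Lambda^2_+\otimes\Lambda^2_-$. An eigenbasis of $\Lambda^2_+$ therefore gives an orthogonal splitting $\hat E=E_1+E_2+E_3$ with $\hat Z(E_i)=\lambda_iE_i$. Each $E_i$ is a multiple of an orthogonal involution, so $y_i=E_i\nu$ has $|E_i|^2=4|y_i|^2$.

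Now $\sum y_i=\Theta+B$ and $\sum\lambda_iy_i=\Theta-\frac12B$. By Bessel's inequality,
\[
|\hat E|^2\ge\tfrac43|\Theta+B|^2+\tfrac83|\Theta-\tfrac12B|^2=4|\Theta|^2+2|B|^2 .
\]
By the Cauchy-Schwarz inequality,
\[
\tfrac94|B|^2=\Big|\sum(1-\lambda_i)y_i\Big|^2\le3\sum(1-\lambda_i)|y_i|^2=\tfrac34\big(|\hat E|^2-\langle\hat Z(\hat E),\hat E\rangle\big).\qedhere
\]
\end{proof}

Let $S=\zeta T+(\frac12j-m)\nu$. By \eqref{grad}, $\nabla Q=-2s|\nabla\sigma|S$. Since $ds/dQ=c/(2s)$, we get $\nabla s=-c|\nabla\sigma|S$. Hence, for a function $F(m,k)$ and an integer $d$,
\[
\nabla(s^{-d}F)=s^{-d-1}|\nabla\sigma|\big(F_m\nu+c\,(dF+mF_m+3kF_k)S\big).
\]
On $\{Q=0\}$ we have $\nabla Q=0$ a.e., so the sign of $c$ there is irrelevant. Combining this with \eqref{divG} and \eqref{divZ} gives
\begin{equation}\label{split}
\cI=s^2\zeta^2\,\cP(j)+\zeta|\nabla\sigma|\langle\nabla\zeta,v\rangle+\tfrac{s}{24}\Delta z,
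\end{equation}
where $v$ is as in Lemma \ref{Free} and
\begin{align*}
\cP(j)={}&m^2+\omega N+\psi(2k-3N)+mL\\
&+\tfrac12(1-\zeta mb)|\hat E|^2-\tfrac13\zeta m\omega\langle\hat Z(\hat E),\hat E\rangle\\
&-\tfrac32(1-mb)j^2-\tfrac32b(t-m^2)j+m^2\psi j\\
&+N\omega'(\Theta_\nu-\tfrac12j)+L(T_\nu-\tfrac32j)\\
&+N\big\langle S,\ c\gamma(\Theta-\tfrac12j\nu)-\dot\psi\,(T+(m-\tfrac32j)\nu)\big\rangle .
\end{align*}
Put $a_\zeta=1-\zeta+\zeta a_1\ge a$. The second line equals
\[
\tfrac12a_\zeta|\hat E|^2+\tfrac13\zeta m\omega\big(|\hat E|^2-\langle\hat Z(\hat E),\hat E\rangle\big).
\]
By Claim \ref{Tensor} and $a_\zeta+\zeta m\omega\ge1$, it is at least $2a_\zeta|\Theta|^2+|B|^2$. In particular $\cP(0)\ge\cP_0$.

\smallskip
\noindent\emph{The set $\{0<z<1\}$.} Here $j=0$. By \eqref{WF} and completing the square in $\nabla\zeta$, the last two terms of \eqref{split} are at least
\[
\zeta|\nabla\sigma|\langle\nabla\zeta,v\rangle+\tfrac{5s}{36}|\nabla\zeta|^2-\tfrac14s^2m\zeta^3\ \ge\ -s^2\zeta^2\big(\tfrac95N|v|^2+\tfrac14m\big).
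\]
Lemma \ref{Free} now gives $\cI\ge0$.

\smallskip
\noindent\emph{The set $\{z=1\}$.} Here $\cI=s^2\cP(j)$ a.e., and $\cP(0)\ge0$ by Lemma \ref{Free}. For $j=m$, put $\tilde\Theta=\Theta-\frac12m\nu$, so that $S=\tilde\Theta+B$. Using $\frac12m(t-m^2)=N-k$ and collecting terms,
\[
\cP(m)\ge(\omega-\psi)k-\tfrac12a_1m^2+2a_1|\Theta|^2+|B|^2+N\omega'\tilde\Theta_\nu+LS_\nu+N\langle S,c\gamma\tilde\Theta-\dot\psi S\rangle .
\]
The right-hand side is $\cP_1$ evaluated at $(\tilde\Theta,B)$, so $\cP(m)>0$ by Lemma \ref{Contact}.

Finally, $mb\le\frac13$, and Lemma \ref{Bounds} below gives $N\gamma\le\frac49$ and $N\dot\psi\le\frac8{27}$. So the coefficient of $j^2$ in $\cP(j)$ is
\[
-\tfrac32(1-mb)-\tfrac14Nc\gamma+\tfrac34N\dot\psi\le-1+\tfrac19+\tfrac29<0 .
\]
By concavity, $\cP(j)\ge\frac jm\cP(m)$ for $0\le j\le m$. This is nonnegative, and positive when $j>0$.
\end{proof}

\section{Elementary estimates}\label{Elementary}

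In this section and the next, $(m,t)$ satisfies \eqref{domain}.

\begin{lemma}\label{Bounds}
\emph{(a)} We have $N\le\frac12mu+k(1-4m)$, with equality if $t\ge0$. In particular, $N\le\frac18$ if $m\le\frac14$, and $N\le\frac12mu$ if $m\ge\frac14$. Moreover,
\[
N\le\tfrac15,\qquad N\gamma\le\tfrac49,\qquad L\le N|\omega'|,\qquad 1+\frac1{2a}\le\frac3{2x}.
\]
\emph{(b)} If $t\ge0$, then $\psi_0=\frac{64}9k$ and
\[
\psi_0N\le\tfrac19,\qquad N\dot\psi\le\tfrac8{27}x^2,\qquad \omega-\psi\ge1 .
\]
\emph{(c)} If $t\le0$, then $m\le\frac23$, $n:=N/k\le1-4m^3$, $-\frac12x\le\beta\le1$, and
\[
\psi_0^2k\le\tfrac{256}{2187},\qquad k\dot\psi\le\tfrac{16}{99}x,\qquad \omega-\psi\ge\omega-\tfrac{16}9x^2\ge\tfrac67 .
\]
\end{lemma}

\begin{proof}
(b) Since $\frac12m(t-m^2)\le(t/3)^{3/2}\le t/5$, we have $N\le\frac15(1-3k)$. Both $k(1-3k)$ and $k(1-3k)/(1+4k)$ increase on $[0,\frac18]$. This gives $\psi_0N\le\frac19$ and $c\psi_0N\le\frac2{27}$. Since $\beta\le2cx$, the bound for $N\dot\psi$ follows. Lastly,
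\[
9(1+m)^2(\omega-\tfrac89x^2-1)=x(7+m+8m^2+8m^3)\ge0.
\]

(c) We have $2(k-N)=m(m^2+|t|)$ and $k\le\frac18$. This gives the bounds on $m$ and $n$, and also $|t|\le1/(1+4m)$. The bounds on $\beta$ are immediate from \eqref{psidot}. Next,
\[
\psi_0^2k=\tfrac8{81}(1+|t|)^2(1-|t|)\le\tfrac8{81}\cdot\tfrac{32}{27}.
\]
We have $k|c|\le\frac1{12}$, and $k|c|(2-8k)\le\frac1{11}$ because $88k^2-18k+1>0$. Hence
\[
k\dot\psi=\tfrac89x\,k|c|\big((32k-2)x+2(2-8k)m\big)\le\tfrac89x\big(\tfrac16x+\tfrac2{11}m\big)\le\tfrac{16}{99}x .
\]
Finally, for $m\le\frac23$,
\[
63(1+m)^2(\omega-\tfrac{16}9x^2-\tfrac67)=2-24m+170m^2-112m^4\ge2-24m+120m^2>0 .
\]

(a) The first inequality follows from $t\le1-8k$, and $N\le\frac15$ from the estimates above. Since $N\le\frac18(1+4m)$, we get $N\gamma\le\frac{1+4m}{3(1+3m)}\le\frac49$. For either sign of $t$ we have $1-t\le\frac{2+4m}{1+4m}$. So $L\le N|\omega'|$ follows from
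\[
3(3+m)(1+4m)-8(1+2m)x(1+m)^3\ge1+m(7-20m+16m^2)>0 .
\]
Lastly, $x(1+\frac1{2a})=\frac{9+2m+m^2}{2(3+m)}\le\frac32$.
\end{proof}

\begin{lemma}\label{Quadratic}
We have $|T|^2\le\frac3{2x}q$ and $\cR\ge-\delta q$, where
\[
\delta=\tfrac19+\tfrac49x\quad\text{if }t\ge0,\qquad\qquad\delta=\tfrac12n\quad\text{if }t\le0 .
\]
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, $|T|^2\le(1+\frac1{2a})q\le\frac3{2x}q$. If $t\ge0$, use $\langle\Theta,T\rangle\ge-\frac14|B|^2$ and Lemma \ref{Bounds}(a),(b). If $t\le0$, use $\langle\Theta,T\rangle\le\frac32|\Theta|^2+\frac12|B|^2\le\frac3{4a}q$. For $m\le\frac23$ we have
\[
\frac{3k|c|\gamma}{4a}\le\frac{1}{2u(3+m)}\le\frac14 .
\]
With Lemma \ref{Bounds}(c), this gives $\cR\ge-n(\frac14+\frac8{33})q\ge-\frac12nq$.
\end{proof}

\section{The two algebraic inequalities}\label{Two}

\begin{proof}[The proof of Lemma \ref{Contact}]
By Lemma \ref{Quadratic}, the quadratic part of $\cP_1$ is at least $(1-\delta)(2a_1|\Theta|^2+|B|^2)$. So it suffices to show that
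\begin{equation}\label{goal}
K:=\frac{\Lambda^2}{8a_1}+\frac{L^2}4<(1-\delta)(\omega-\psi)k .
\end{equation}
By Lemma \ref{Bounds}(a), $\Lambda\le2a_1m$.

\smallskip
\noindent\emph{Case $t\ge0$.} The right-hand side of \eqref{goal} is at least $\frac49(1+m)k$. We have
\[
\tfrac14L^2=\tfrac{64}9kx^2(\psi_0N)N\le\tfrac16kx^2,\qquad \Lambda=\frac{4ak(4m-1)}u+2m^2\psi+L .
\]
If $\Lambda<0$, then $|\Lambda|\le4ak$, and $K\le2k^2+\frac16k\le\frac5{12}k<\frac49k$. If $\Lambda\ge0$, then
\[
\frac{\Lambda^2}{8a_1}\le\frac{m\Lambda}4=k\Big(\frac{m(4m-1)(3+m)}{3(1+m)^3}+\frac{32}9mx\,(m^2x+N)\Big)\le k\Big(\frac m2+\frac54mx\Big).
\]
Here we used $m^2x\le\frac4{27}$, $N\le\frac15$, and
\[
3(1+m)^3-2(4m-1)(3+m)=x(9-4m-3m^2)\ge0.
\]
Now \eqref{goal} follows from
\[
\tfrac49(1+m)-\big(\tfrac12m+\tfrac54mx+\tfrac16x^2\big)=\tfrac1{36}(10-35m+39m^2)>0 .
\]

\noindent\emph{Case $t\le0$.} The right-hand side of \eqref{goal} is at least $\frac67(1-\frac12n)k$, and $\frac14L^2\le\frac18x^2k$. If $\Lambda<0$, then $|\Lambda|\le4aN/u$. Since $a\le u^2$ for $m\le\frac23$, we get $K\le2k^2+\frac18k\le\frac38k<\frac37k$.

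Suppose $\Lambda\ge0$, so that $\Lambda^2/(8a_1)\le\frac12a_1m^2$. Since $1-5m+14m^2>0$, we have $\frac{5+3m}{3(1+m)^2}\ge\frac{14}9x$, and hence
\[
\frac{a_1}x\le1-\frac{m(5+3m)}{3(1+m)^2}+\frac{16}9mx\le1+\frac29mx\le\frac{19}{18}.
\]
By \eqref{domain}, $2k(1-n+4m)=m(1+m^2)$. It therefore suffices to show that
\[
\frac{19}{18}\cdot\frac{mx(1-n+4m)}{1+m^2}+\frac{x^2}8<\frac67\Big(1-\frac n2\Big)\qquad\text{for }0\le n\le1-4m^3 .
\]
Both sides are affine in $n$. At $n=0$ the left side is at most $\frac{19}{18}\cdot\frac14\cdot\frac{13}5+\frac18<\frac67$. At $n=1-4m^3$ we use $x^2\le1-2m^2$, valid for $m\le\frac23$, to get
\[
\tfrac{38}9m^2x+\tfrac18x^2-\tfrac{12}7m^3\le\tfrac18+4m^2-\tfrac{59}{10}m^3<\tfrac25<\tfrac37 .\qedhere
\]
\end{proof}

\begin{proof}[The proof of Lemma \ref{Free}]
Put $b_\zeta=b-\frac1{12}c\zeta$. Then $v=(b_\zeta T-2m\psi\nu)+\frac1{12}cm\nu$, so
\[
\tfrac95|v|^2\le2|b_\zeta T-2m\psi\nu|^2+\tfrac18m^2 .
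\]
Expanding, we obtain
\begin{align}\label{expand}
\begin{split}
\cP_0-\tfrac14m-\tfrac95N|v|^2\ge{}&m(m-\tfrac14)+(\omega-\tfrac18m^2)N+\psi(2k-3N)\\
&+mL\,(1+m\beta-4\psi_0mx^3)\\
&+\big(q+\zeta\cR-2Nb_\zeta^2|T|^2\big)+N(\ell\,T_\nu-\mu\,\Theta_\nu),
\end{split}
\end{align}
where
\[
\mu=|\omega'|+mc\gamma,\qquad \ell=2\psi_0x\kappa,\qquad\kappa=1+(1-\zeta)m\beta+4mx\,b_\zeta .
\]
Note that $0\le\mu\le4(1+m)^{-2}$ and $mx^3\le\frac{27}{256}$.

The second line of \eqref{expand} is nonnegative. Indeed, if $t\le0$ or $m\le\frac23$, then $m\beta\ge-\frac18$ and $4\psi_0mx^3\le\frac34$. Otherwise $1+m\beta\ge x(1+3m)\ge4\psi_0mx^3$.

To estimate $b_\zeta$, write $b=b_1+\frac89tx^2$, where
\[
b_1=\frac{4m+16m^2-8m^4}{9(1+m)^2}\in\big[0,\tfrac23m\big].
\]
For $t\le0$ we also use $|c|\le\frac23(1+|t|)$ and $x\ge\frac13$. We find
\begin{align}\label{bz}
\begin{split}
-\tfrac1{12}&\le b_\zeta\le b\le\tfrac13\omega\qquad\ \ (t\ge0),\\
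-\tfrac89|t|x^2&\le b_\zeta\le\tfrac23m+\tfrac1{18}\qquad(t\le0).
\end{split}
\end{align}

\begin{claim}\label{C1}
$q+\zeta\cR-2Nb_\zeta^2|T|^2\ge\frac13q$.
\end{claim}

\begin{proof}
By Lemma \ref{Quadratic}, it suffices to show that $3Nb_\zeta^2/x\le\frac23-\delta$.

If $t\le0$, then \eqref{bz} and $kt^2\le\frac1{54}$ give $kb_\zeta^2\le\frac1{32}$. Also $n\le1-4m^3\le\frac43x$. So $3Nb_\zeta^2/x\le\frac18<\frac23-\delta$.

If $t\ge0$, then $\frac23-\delta=\frac19(1+4m)$ and $N=\frac12mu+k(1-4m)$. By \eqref{bz}, the term $\frac12mu$ contributes at most
\[
\frac{m(1+m)\omega^2}6\le\frac{32m}{27(1+2m)}\le\min\Big\{\frac{1+4m}9,\ \frac{1+11m}{18}\Big\}.
\]
The last step holds because $3-14m+24m^2$ and $3-25m+66m^2$ are positive. This settles the case $m\ge\frac14$. If $m\le\frac14$, then $b=(1-t)b_1+\frac13t\omega\le\frac1{18}(3+13t)$, so
\[
kb_\zeta^2\le\tfrac18(1-t)\big(\tfrac{3+13t}{18}\big)^2\le\tfrac1{54}.
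\]
The term $k(1-4m)$ thus contributes at most $\frac1{18}(1-3m)$, and the total is at most $\frac19(1+4m)$.
\end{proof}

\begin{claim}\label{C2}
$\frac13q+N(\ell\,T_\nu-\mu\,\Theta_\nu)\ge-\frac34(1+m)N$.
\end{claim}

\begin{proof}
We first bound $\kappa$, using \eqref{bz}. If $t\le0$, then
\[
0<1-\tfrac18-\tfrac38\le\kappa\le1+m+4mx\big(\tfrac23m+\tfrac1{18}\big)\le1+2m .
\]
If $t\ge0$, then $\kappa\ge1-m(3m-2)_+-\frac13mx\ge0$ and
\[
\kappa\le1+m(2-3m)_++\tfrac83m^2x+\tfrac{32}9tmx^3\le1+2m+\tfrac38t,
\]
so that $(1-t)\kappa^2\le(1+2m)^2$. By Lemma \ref{Bounds}(b),(c), in both cases
\begin{equation}\label{kappa}
\ell\ge0,\qquad \tfrac92\psi_0^2N\kappa^2\le\tfrac8{15}(1+2m)^2 .
\end{equation}

The minimum over $\Theta$ and $B$ of the expression in the claim is
\[
-\frac{3N^2}{8a}\big((\ell-\mu)^2+2a\ell^2\big).
\]
Since $\ell,\mu\ge0$ and $a\le1$, we have $(\ell-\mu)^2+2a\ell^2\le\max\{\mu^2,(1+2a)\ell^2\}$. To see this, distinguish whether or not $(1+2a)\ell\le2\mu$. It remains to bound the two alternatives. First,
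\[
\frac{3N\mu^2}{8a}\le\frac{18N}{u(1+m)(3+m)}\le\frac34(1+m).
\]
For $m\le\frac14$ this holds because $N\le\frac18$ and the denominator is at least $3$. For $m\ge\frac14$ it holds because $N\le\frac12mu$ and $4m\le(1+m)^2$. Second, by Lemma \ref{Bounds}(a) and \eqref{kappa},
\[
\frac{3N(1+2a)\ell^2}{8a}\le\frac92\psi_0^2xN\kappa^2\le\frac8{15}x(1+2m)^2\le\frac34(1+m).
\]
The last step is the inequality $13-51m+128m^3>0$ for $m\ge0$.
\end{proof}

By \eqref{expand} and the two claims, it remains to show that
\[
F:=m(m-\tfrac14)+wN+\Gamma\ge0,
\]
where $w=\omega-\frac34(1+m)-\frac18m^2$ and $\Gamma=\psi(2k-3N)$. For $t\ge0$, completing the square in $k$ gives
\[
\Gamma=\tfrac{64}9x^2k(2k-3N)\ge-8x^2N^2 .
\]
For $t\le0$ we have $\Gamma=-\psi N+\psi m(m^2+|t|)$. We also use that $\omega$ is convex, and so lies above its tangent lines at $m=0$ and $m=\frac13$:
\[
\omega\ge\tfrac83-4m,\qquad\omega\ge\tfrac{19}8-\tfrac{15}8m .
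\]

\noindent\emph{Case $m\ge\frac14$.} If $t\ge0$, then $8x^2N\le4mx^2\le\frac{16}{27}$. If $t\le0$, then $N\le m$, so $\Gamma\ge-\frac89x^2N\ge-\frac12N$. In both cases $\Gamma\ge-\frac35N$. Since $w-\frac35\ge\frac{41}{40}-\frac{11}4m$ and $0\le N\le\frac15$,
\[
F\ge\min\big\{m(m-\tfrac14),\ m^2-\tfrac45m+\tfrac{41}{200}\big\}\ge0 .
\]

\noindent\emph{Case $m\le\frac14$, $t\ge0$.} Here $\frac38m\le N\le\frac18$, so $\Gamma\ge-x^2N$. Also
\[
w-x^2\ge\tfrac{11}{12}-\tfrac{11}4m-\tfrac98m^2\ge\tfrac23(1-4m).
\]
Hence $F\ge m(m-\frac14)+\frac14m(1-4m)=0$.

\smallskip
\noindent\emph{Case $m\le\frac14$, $t\le0$.} Using $\psi=\frac{16}9x^2-\frac{64}9kx^2$, we can write
\[
\Gamma=-\tfrac{16}9x^2N+\tfrac89x^2\Big(\tfrac18(1-|t|)^2+\tfrac12(1+3|t|)\,m\,(m^2+|t|)\Big).
\]
Since $\frac18\ge\frac12m$, the bracket is at least $\frac12m(1-|t|+4t^2)\ge\frac{15}{32}m$. By Lemma \ref{Bounds}(c), $w-\frac{16}9x^2\ge-m$. Therefore
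\[
F\ge m\big(m-\tfrac14+\tfrac5{12}x^2\big)-mN\ge\tfrac16m-\tfrac18m\ge0 .\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{Sharp}}\label{Examples}

Apart from local computations, the proof of Theorem \ref{Main} uses only the Chern-Gauss-Bonnet formula, the divergence theorem, linear elliptic theory and the maximum principle. The same is true of \eqref{AV} and of the result quoted from \cite{Lee,Qi}. These tools are available on orbifolds, which proves the first assertion.

The examples are Taub-Bolt-AdS metrics with mass parameter zero; see \cite{CEJM,MPS} for this family. Let $\alpha$ be a connection form on the circle bundle of degree $p$ over the unit sphere $S^2$. Normalize it so that the fibers have $\alpha$-length $4\pi/p$ and $d\alpha$ is the area form up to sign. For a constant $\mathsf n>0$, the metric
\begin{gather*}
g_+=\frac{dy^2}{U}+4\mathsf n^2U\alpha^2+(y^2-\mathsf n^2)g_{S^2},\\
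U=\frac{y^4+(1-6\mathsf n^2)y^2+\mathsf n^2-3\mathsf n^4}{y^2-\mathsf n^2},
\end{gather*}
has $Ric=-3g_+$. For $0<\theta<\frac13$ take
\[
\mathsf n^2=\frac{1-\theta^2}{4(1-3\theta^2)},\qquad y_0^2=\frac{(1+\theta)(1+3\theta)}{4(1-3\theta^2)},\qquad y_0>0 .
\]
Then $y_0>\mathsf n$ is the largest zero of $U$, and $U'(y_0)=4y_0/(1+\theta)$. The circle fibers close up at $y=y_0$ with cone angle $2\pi\Phi(\theta)/p$, where
\[
\Phi(\theta)=2\mathsf nU'(y_0)=\frac{2\sqrt{(1-\theta)(1+3\theta)}}{1-3\theta^2}.
\]
On $[0,\frac13]$ the function $\Phi$ increases from $2$ to $2\sqrt3$. For each $j\ge1$ there is thus a unique $\theta_j$ with $\Phi(\theta_j)=2+1/j$, and $\theta_j\to0$. Taking $p=2j+1$ makes the cone angle $2\pi/j$. The region $y\ge y_0$ is then an orbifold $X_j$: a plane bundle over $S^2$ with isotropy $\mathbb Z_j$ along the zero section. It has $\chi(X_j)=2/j$, and it is smooth when $j=1$.

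The conformal infinity contains the metric $4\mathsf n^2\alpha^2+g_{S^2}$. Its scalar curvature is $2-2\mathsf n^2$, which is positive because $\mathsf n^2<\frac13$. The corresponding defining function in \eqref{FG} solves $dr/r=-U^{-1/2}dy$. Since $y^{-2}U$ is an analytic function of $y^{-2}$ near infinity, $ry$ is an even function of $r$. Hence $g_+$ is even.

The volume of $\{y_0\le y\le y_1\}$ is
\[
\frac{32\pi^2\mathsf n}p\Big[\frac{y^3}3-\mathsf n^2y\Big]_{y_0}^{y_1}.
\]
The contribution of $y_1$ is odd in $r$, so it has no constant term. Therefore $V=\frac{32\pi^2}p\,\mathsf ny_0(\mathsf n^2-\frac13y_0^2)$, and
\[
\frac{V(X_j)}{\chi(X_j)}=\frac{\pi^2}3\cdot\frac{(1+\theta_j)^2(1-3\theta_j)}{1-3\theta_j^2}.
\]
This is positive and tends to $\pi^2/3$. It differs from $\frac43\pi^2$, so by \eqref{AV} none of these metrics is hyperbolic. \qed

\end{document}
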